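\documentclass[preprint,prb,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Quantized sum rule and exact spin signatures in the Raman spectrum of quantum rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results on the ground state transitions of interacting
quantum rings and on their off-resonance Raman signatures. For any
electron number $N$, ring width and magnetic field, both charge and spin
density modes obey a quantized sum rule: at every wave-vector $q$, a
weighted sum of their energies equals $q^4L/2$, where $L$ is the integer
angular momentum of the ground state. This fixes the size of the
discontinuity at each change of $L$, which we show to be present in
every multipole from the dipole on. The two responses are coupled if and
only if the ground state has nonzero spin. For ring-wires we prove that
fractional Aharonov-Bohm oscillations occur at any interaction strength,
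and that with a screened Coulomb interaction they take up a finite part
of the flux period as $N\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Semiconductor rings of nanometer size can be produced by
self-assembly\cite{Lor00} and by local oxidation.\cite{Fuh01} Their
addition spectra and magnetization\cite{Kle07} oscillate with a
perpendicular magnetic field $B$, and periods shorter than the flux
quantum $\Phi_0$ have been detected in transport.\cite{Key03} Raman
scattering is a natural probe of these oscillations, since in quantum
dots it separates charge and spin density excitations (CDE's and SDE's)
of different multipolarities.\cite{Sch98}

The fractional Aharonov-Bohm (AB) effect has been obtained from the Bethe
ansatz for Hubbard rings,\cite{Kus91} and from diagonalization, Monte
Carlo and model calculations for continuous
rings.\cite{Nie96,Mos00,Emp03,Vie04} The rigorous results we know for
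finite, arbitrary interactions determine the optimal flux and the spin at
that flux,\cite{Nak04} or bound the persistent current.\cite{Vig95} They
do not show that fractional oscillations must occur.

The Raman spectrum of a ten-electron ring was calculated by Emperador, Pi,
Barranco and Lipparini\cite{Emp01} within time-dependent local-spin
density-functional theory. They found that the multipole modes jump at
the ground state (gs) spin transitions, and that CDE's and SDE's mix in
the narrow regions where the gs is a triplet. Related dipole
discontinuities were analyzed for two- and three-electron
rings.\cite{Nie96,Bao05,He07} In particular, He and Bao\cite{He07} showed
that in a narrow two-electron ring the dipole splitting follows the
persistent current, and left the $N$-electron case for further study.

In this work we obtain these effects from the many-body Hamiltonian, for
any $N$ and without a mean-field approximation. The main result is the
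quantized sum rule, Eq.~(\ref{main}), which gives the size of the
discontinuities in a ring of any width. We also show that the ordinary
charge spectrum jumps at every transition at $B\neq0$, even if its lines
have not been assigned, and we give a sharp lower bound on the
charge-spin coupling. For ring-wires we establish the fractional AB
effect at all couplings, with control of the large-$N$ limit.

Our methods are variational and sum rule techniques.\cite{Lip89} The
phase twist used in Sec.~II goes back to Bloch, Leggett\cite{Leg70} and
Vignale.\cite{Vig95} The mechanism it exploits is the drag between two
components, known from superfluid mixtures.\cite{And76} Second-moment sum
rules have been applied to edge modes in dots\cite{Lip97} and to the
quadrupole splitting of rotating condensates.\cite{Zam98} The latter is
the closest precedent of Eq.~(\ref{main}), and is recovered below for
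$B=0$ and $q\to0$. The $f$-sum rules in the two channels and their mixed
version are known.\cite{Ser99,Bar00}

\section{Ground state results}

In effective atomic units, we describe the two-dimensional ring by
\begin{equation}
H=\sum_i\Big[\frac{\boldsymbol\pi_i^2}{2}+V(r_i)\Big]
+\sum_{i<j}\frac1{r_{ij}}-\omega_ZS_z\,,\qquad
\boldsymbol\pi={\bf p}-\frac{\omega_c}{2}\,\hat e_z\times{\bf r}\,.
\label{ham}
\end{equation}
The axes are oriented so that the cyclotron and Zeeman energies are
positive for $B>0$, and $[\pi_x,\pi_y]=i\omega_c$. The potential $V$ is
any regular circular confinement growing as $r^2$, for instance the
displaced parabola $\omega_0^2(r-R_0)^2/2$ of Ref.~\onlinecite{Emp01}.

The gs has energy $E$, orbital angular momentum $L$ and spin $S_z=S$. By a
transition we mean a level crossing at which $L$ or $S$ changes. We call
$\rho(r)$, $\rho_s(r)$ and $j(r)$ the gs density, spin density and
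azimuthal current density, and $T$ and $W$ the kinetic and Coulomb
energies. The kinetic angular momentum, which is proportional to the
orbital magnetization, is
\begin{equation}
\Lambda=\int rj\,d{\bf r}=L-\frac{\omega_c}{2}\int r^2\rho\,d{\bf r}\,.
\label{lam}
\end{equation}
Stationarity of $\langle\sum_i{\bf r}_i\cdot\boldsymbol\pi_i\rangle$
gives the virial relation
\begin{equation}
\omega_c\Lambda=\int rV'\rho\,d{\bf r}-W-2T\,.
\label{vir}
\end{equation}
Radial distributions in the gs decay faster than any exponential, so their
Fourier transforms are entire functions. It follows that each of them is
determined by its even moments from any given order on.

Before using Eq.~(\ref{ham}), we ask whether fractional transitions
necessarily exist. This question is sharply posed for a ring-wire of
radius $R$ threaded by a flux $\phi=\Phi/\Phi_0$, with no Zeeman term:
\begin{equation}
H=\frac12\sum_i\Big(p_i-\frac\phi R\Big)^2+\sum_{i<j}w(x_i-x_j)\,,
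\qquad w(x)=\sum_mw_me^{imx/R}\,.
\label{wire}
\end{equation}
Here $w$ is bounded and even, and $\Lambda=L-N\phi$. The eigenstates do
not depend on $\phi$, and $\phi\to\phi+1$ sends $L$ to $L+N$. For free
electrons and even $N$, a single closed-shell state is the gs during a
whole period.

{\em For $N\geq2$ and any nonconstant $w$, there is a $\delta>0$ such that
every gs satisfies}
\begin{equation}
|L-N\phi|\leq\frac N2\,(1-\delta)\,.
\label{frac}
\end{equation}
No value of $L$ can then persist over a flux interval longer than
$1-\delta$, so there are at least two transitions per period. Setting
$\delta=0$ gives Vignale's bound\cite{Vig95} for a clean wire.

To prove Eq.~(\ref{frac}), we take the member $\Psi$ of the gs multiplet
with $N_\uparrow-N_\downarrow=0$ or 1. We denote the up and down
coordinates by $x_i$ and $y_j$, and write
\begin{equation}
H=H_\uparrow+H_\downarrow+N_\uparrow N_\downarrow w_0+U\,,\qquad
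U=\sum_{ij}\,[w(x_i-y_j)-w_0]\,,
\end{equation}
where $H_\sigma$ is the spinless Hamiltonian of one species. Let $E_0$ be
the lowest eigenvalue of $H-U$. It is attained by a product of spinless
states of definite angular momenta, in which $\langle U\rangle=0$. This
product is not an eigenstate of $H$, because any $w_m\neq0$ with $m\neq0$
produces a nonzero component in which $L_\uparrow$ has changed by $m$.
Hence the opposite-spin correlation energy $E_c=E_0-E$ is positive. Since
$\langle H-U\rangle\geq E_0$ in the state $\Psi$, we have
$\langle U\rangle\leq-E_c$.

Now let $u=\sum_{ij}h(x_i-y_j)$, where $h$ is periodic and $h'=w-w_0$, and
let $D=\langle|\nabla u|^2\rangle$. Multiplying $\Psi$ by a single-valued
phase factor $e^{i\chi}$ raises its energy by
${\rm Re}\langle\nabla\chi\cdot\boldsymbol\pi\rangle
+\langle|\nabla\chi|^2\rangle/2\geq0$, where $\boldsymbol\pi$ collects the
$N$ kinetic momenta. We add this inequality for the two choices
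\begin{equation}
\chi_\uparrow=\pm\Big(\sum_i\frac{x_i}R+tu\Big)\,,\qquad
\chi_\downarrow=\pm\Big(\sum_j\frac{y_j}R-tu\Big)\,.
\end{equation}
The terms in $\nabla u\cdot\boldsymbol\pi$ cancel, and
$(\sum_i\partial_{x_i}-\sum_j\partial_{y_j})u=2U$, so that
\begin{equation}
0\leq\pm\frac{\Lambda}{R^2}+\frac N{2R^2}+\frac{2t}R\langle U\rangle+t^2D\,.
\end{equation}
Minimizing over $t$ yields Eq.~(\ref{frac}) with
\begin{equation}
\delta\geq\frac{2E_c^2}{ND}\,.
\label{delta}
\end{equation}
As $D$ is bounded and $E_c$ is continuous and periodic in $\phi$, one
positive $\delta$ serves for all fluxes.

The effect does not fade in large rings. We keep the density fixed, choose
the unit of length so that $2\pi R=N$, and take
\begin{equation}
w(x)=v\Big(2R\sin\frac x{2R}\Big)\,,\qquad
v(r)=\frac\gamma{\sqrt{r^2+d^2}}-\frac\gamma{\sqrt{r^2+d'^2}}\,.
\label{coul}
\end{equation}
The coupling $\gamma>0$ is arbitrary, $d>0$ represents the wire thickness,
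and $d'>d$ describes screening by a gate. In what follows, $c$ and $C$ are
positive constants depending only on $\gamma$, $d$ and $d'$.
{\em For all sufficiently large $N$,}
\begin{equation}
\delta\geq c\quad(d'<\infty)\,,\qquad\qquad
\delta\geq c/\ln^2N\quad(d'=\infty)\,.
\label{unif}
\end{equation}
By Eq.~(\ref{delta}), this requires an upper bound on $D$ and a lower
bound on $E_c$.

The two-dimensional Fourier transform of $v$ is positive, so $w_m\geq0$.
The interaction energy of any state is therefore at least
$w_0N^2/2-Nw(0)/2$, while for a plane-wave determinant it is at most
$w_0N^2/2$. Thus $T\leq CN$ in the gs. Let us cut the ring into $N$ unit
cells holding $\nu_k$ electrons. With Neumann conditions in each cell,
$\nu$ fermions of equal spin have a kinetic energy of at least
$(\pi^2/2)\sum_{l<\nu}l^2$, as in the argument of Dyson and
Lenard.\cite{Dys67} This gives
\begin{equation}
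\sum_k\langle\nu_k^3\rangle\leq C(T+N)\leq CN\,.
\label{cell}
\end{equation}
The same bounds hold for the spinless ground states used below.

We put $w^*_k=\max_{|x-k|\leq1}|w(x)|$ and $b=1+\sum_kw_k^*$, so that
$b\leq C$ with screening and $b\leq C\ln N$ without it. For an electron in
cell $k$, $|\partial u|\leq b+\sum_{k'}w^*_{k-k'}\nu_{k'}$. The H\"older
and Young inequalities then give
\begin{equation}
D\leq2b^2\Big(N+\sum_k\langle\nu_k^3\rangle\Big)\leq Cb^2N\,.
\label{Dbound}
\end{equation}

It remains to show that $E_c\geq cN$. We do so by letting the up electrons
move slightly in response to the down electrons. Let $\psi_\sigma$ be the
spinless gs at zero flux, with periodic (antiperiodic) boundary conditions
for odd (even) $N_\sigma$. By the Bose-Fermi mapping\cite{Gir60} it is
real and translation invariant. Its energy $e_\sigma$ is not above the
spinless gs energy at any flux, because taking the modulus of a wave
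function does not raise its kinetic energy. A real trial function with
these boundary conditions becomes admissible at flux $\phi$ after
multiplication by a plane wave for each species. This costs at most
$N/(8R^2)=\pi^2/(2N)$.

Dropping the spin index, we define a displaced, normalized state by
\[
\psi^\eta(x_1+\eta_1,x_2+\eta_2,\ldots)
=\psi(x_1,x_2,\ldots)\prod_i(1+\eta_i')^{-1/2}\,,
\]
where $\eta_i=\eta(x_i)$ and $\eta$ is real and periodic, with
$|\eta|,|\eta'|,|\eta''|\leq1/2$. Its energy is
\begin{equation}
e[\eta]=\sum_i\int\frac{1}{2(1+\eta_i')^2}
\Big|\partial_i\psi-\frac{\eta_i''\,\psi}{2(1+\eta_i')}\Big|^2
+\sum_{i<j}\langle w(x_i-x_j+\eta_i-\eta_j)\rangle\,.
\end{equation}
The derivative of $e[t\eta]$ vanishes at $t=0$, as $\psi$ is the gs. For
$|x|\leq N/2$ one has $|w'|+|w''|\leq C/(1+x^2)$. Hence, for
$0\leq t\leq1$, the second derivative is at most
\[
C\sum_i\int(\eta_i'^2+\eta_i''^2)(|\partial_i\psi|^2+\psi^2)
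+C\sum_{i\neq j}\Big\langle\frac{\eta_i^2}{1+x_{ij}^2}\Big\rangle\,,
\]
with $x_{ij}$ the distance along the ring. Translation invariance,
$T\leq CN$ and Eq.~(\ref{cell}) now give
\begin{equation}
e[\eta]-e\leq C\|\eta\|^2\,,\qquad
\|\eta\|^2\equiv\int(\eta^2+\eta'^2+\eta''^2)\,dx\,.
\label{elas}
\end{equation}

We also need a bound on the generator of displacements,
$P(\xi)=\sum_i[\xi(x_i)\partial_i+\xi'(x_i)/2]$. A constant $\xi$
annihilates $\psi$, so we may assume $\xi=\zeta'$ with $\zeta$ periodic.
With $Z=\sum_i\zeta(x_i)$ one has $P\psi=-(H_\sigma-e)Z\psi$ and
$\langle Z\psi|H_\sigma-e|Z\psi\rangle\leq\int\xi^2dx$. Moreover,
Eq.~(\ref{elas}) for $\eta=t\xi$ and $t\to0$ gives
$\langle P\psi|H_\sigma-e|P\psi\rangle\leq C\|\xi\|^2$. The Schwarz
inequality for the positive operator $H_\sigma-e$ then yields
\begin{equation}
\langle P(\xi)\psi|P(\xi)\psi\rangle\leq C\|\xi\|^2\,.
\label{var}
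\end{equation}

Let $\kappa$ be a fixed smooth even function of unit integral supported in
$[-1,1]$, and let $*$ denote convolution. For a configuration $Y$ of down
electrons and a small $\epsilon>0$ we define
\begin{equation}
g=\kappa*w'\,,\qquad G_Y(x)=\sum_jg(x-y_j)\,,\qquad
\eta_Y=-\epsilon\,\kappa*\tanh G_Y\,.
\end{equation}
The function $\eta_Y$ and its first three derivatives are bounded by
$C\epsilon$, whatever $Y$ is. Our trial state is
$\psi_\uparrow^{\eta_Y}(x_1,\ldots)\,\psi_\downarrow(Y)$, and we estimate
its three energy terms in turn.

First, by Eq.~(\ref{elas}),
$\langle H_\uparrow\rangle\leq e_\uparrow+C\epsilon^2N$.

Second, $\psi_\uparrow^{\eta_Y}$ is real and normalized for each $Y$, so
$\langle H_\downarrow\rangle-e_\downarrow$ is half the sum of the mean
square norms of its $y_j$ derivatives. Each derivative equals
$-[P(\xi_j)\psi_\uparrow]^{\eta_Y}$, with
$\xi_j=(\partial\eta_Y/\partial y_j)/(1+\eta_Y')$. This function and its
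first two derivatives are bounded by $C\epsilon/[1+(x-y_j)^2]$.
Equation~(\ref{var}) thus gives
$\langle H_\downarrow\rangle\leq e_\downarrow+C\epsilon^2N$.

Third, the density of $\psi_\uparrow$ is uniform, so that
\begin{equation}
\langle U\rangle=\frac{N_\uparrow}N\Big\langle\sum_j\int
[w(x+\eta_Y(x)-y_j)-w_0]\,dx\Big\rangle
\leq-\epsilon N_\uparrow\langle G\tanh G\rangle+C\epsilon^2N\,.
\label{gain}
\end{equation}
Here $G=G_Y(0)$, the average is taken in $\psi_\downarrow$, and we have
used Taylor's formula with the bound on $w''$.

To see that the gain in Eq.~(\ref{gain}) is extensive, we put
$\tau^2=\langle\tanh^2G\rangle\leq\langle G\tanh G\rangle$. We take
$\xi(y)=-g'(-y)$ and $Q=\sum_j\xi(y_j)^2$. Averaging the identity
$[P(\xi),\tanh G]=(1-\tanh^2G)\,Q$ gives
\begin{equation}
\langle Q\rangle\leq\tau\left(2\langle P\psi_\downarrow|
P\psi_\downarrow\rangle^{1/2}+\langle Q^2\rangle^{1/2}\right)\leq C\tau\,.
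\end{equation}
The last step uses Eq.~(\ref{var}), the decay of $\xi$, and
$\langle\nu_k^2\rangle\leq C$, which follows from Eq.~(\ref{cell}) and
translation invariance. On the other hand,
$\langle Q\rangle=(N_\downarrow/N)\int g'^2dx\geq c$ for large $N$, because
$g'$ tends to the nonzero function $\kappa*v''$. Hence $\tau\geq c$, and
\begin{equation}
E_c\geq(c\,\epsilon-C\epsilon^2)N-\frac{\pi^2}{2N}\,.
\end{equation}
A small fixed $\epsilon$ gives $E_c\geq cN$. Together with
Eqs.~(\ref{delta}) and (\ref{Dbound}), this proves Eq.~(\ref{unif}).

The argument does not determine the spin of the additional phases, and we
have no proof that it is nonzero at arbitrary coupling. At weak coupling
and even $N$, the usual Hund's rule reasoning\cite{Nie96,Mos00} applies.
When the orbitals $l$ and $l+N/2$ cross at the Fermi level, the singlet
and triplet with one electron in each are shifted by $+w_{N/2}$ and
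$-w_{N/2}$ relative to the closed shells. To first order, a phase of flux
width $4R^2|w_{N/2}|/N$ appears. It is a triplet if $w_{N/2}>0$, as for
Eq.~(\ref{coul}), and a singlet if $w_{N/2}<0$. The steps in $L$ are the
same in both cases, so a separate test of the spin is needed.

\section{Raman spectra}

We return to the Hamiltonian of Eq.~(\ref{ham}). Off resonance, the
polarized and depolarized cross sections\cite{Blu70,Emp01} measure the
strength functions of
\begin{equation}
F_c({\bf q})=\sum_ie^{i{\bf q}\cdot{\bf r}_i}\,,\qquad
F_s({\bf q})=\sum_i\sigma_i^z\,e^{i{\bf q}\cdot{\bf r}_i}\,.
\end{equation}
Each exact excited state $|n\rangle$ gives a line of energy $\omega_n$,
signed multipolarity $\ell_n=L_n-L$, amplitude
$A_n=\langle n|F|0\rangle$ and intensity $I_n=|A_n|^2$. We omit the channel
index from formulas valid for both $F_c$ and $F_s$.

{\em At every $q$, and in either channel,}
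\begin{equation}
\sum_n\ell_n\,\omega_n\,(\omega_n+\ell_n\omega_c)\,I_n(q)=\frac{q^4}2\,L\,.
\label{main}
\end{equation}
The right-hand side contains neither the confinement nor the interaction.

To obtain this result, let ${\bf q}'$ be ${\bf q}$ rotated by an angle
$\alpha$, and let $F'=F({\bf q}')$. Circular symmetry gives
$\langle n|F'|0\rangle=e^{-i\ell_n\alpha}A_n$. Using also
$F^\dagger({\bf q})=F(-{\bf q})$, we have for $k\geq1$
\begin{equation}
\langle F'^\dagger(H-E)^kF\rangle=\sum_n\omega_n^kI_ne^{i\ell_n\alpha}\,,
\qquad
\langle F(H-E)^kF'^\dagger\rangle=\sum_n\omega_n^kI_ne^{-i\ell_n\alpha}\,.
\label{gen}
\end{equation}
Only the kinetic energy fails to commute with $F$. Thus
${\cal J}=[H,F]=\frac12\sum_is_i\{{\bf q}\cdot\boldsymbol\pi_i,
e^{i{\bf q}\cdot{\bf r}_i}\}$, where $s_i=1$ or $\sigma_i^z$. With
${\bf K}={\bf q}-{\bf q}'$ and $s_i^2=1$, one finds
\begin{align}
[F'^\dagger,{\cal J}]&={\bf q}\cdot{\bf q}'\sum_i
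e^{i{\bf K}\cdot{\bf r}_i}\,,\nonumber\\
[{\cal J}'^\dagger,{\cal J}]&=\sum_i\Big[\frac{{\bf q}\cdot{\bf q}'}2
\{({\bf q}+{\bf q}')\cdot\boldsymbol\pi_i,e^{i{\bf K}\cdot{\bf r}_i}\}
-i\omega_cq^2\sin\alpha\;e^{i{\bf K}\cdot{\bf r}_i}\Big]\,.
\end{align}
The gs average of the first line is the sum of the two expressions in
Eq.~(\ref{gen}) for $k=1$. That of the second is their difference for
$k=2$. Performing the angular integrals, with $K=2q\sin(\alpha/2)$, we get
\begin{align}
\sum_n\omega_nI_n\cos\ell_n\alpha&=\frac{q^2}2\cos\alpha
\int\rho\,J_0(Kr)\,d{\bf r}\,,\label{s1}\\
\sum_n\omega_n^2I_n\sin\ell_n\alpha&=q^3\cos\alpha\cos\frac\alpha2
\int j\,J_1(Kr)\,d{\bf r}
-\frac{\omega_cq^2}2\sin\alpha\int\rho\,J_0(Kr)\,d{\bf r}\,.\label{s2}
\end{align}
At $\alpha=0$, Eq.~(\ref{s1}) is the $f$-sum rule
$\sum_n\omega_nI_n=Nq^2/2$. The next orders in $\alpha$ give
\begin{equation}
\sum_n\ell_n^2\omega_nI_n=\frac{Nq^2}2+\frac{q^4}4\int r^2\rho\,d{\bf r}\,,
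\qquad
\sum_n\ell_n\omega_n^2I_n=\frac{q^4}2\Lambda-\frac{Nq^2}2\,\omega_c\,.
\end{equation}
Adding $\omega_c$ times the first relation to the second, and using
Eq.~(\ref{lam}), proves Eq.~(\ref{main}).

As a check, consider a free electron in the lowest Landau orbital with
$L=0$. Its lines have $\omega=k\omega_c$ and $\ell=k'-k$, and their
intensities are the product of two equal Poisson distributions in $k$ and
$k'$. The summand of Eq.~(\ref{main}) is weighted by $kk'(k'-k)$, and the
sum vanishes as it should.

Dividing Eq.~(\ref{main}) by the $f$-sum rule removes the need for absolute
intensities. The average of $\ell(\omega+\ell\omega_c)$ over the oscillator
strengths equals $q^2L/N$. As a function of $B$ it is a staircase with
exactly flat plateaus, even though all the individual lines disperse. In
the $N=10$ ring of Ref.~\onlinecite{Emp01}, the transitions near 5 and
5.8~T each change $L$ by five units. For $m^*=0.063$ and
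$q=0.05$~nm$^{-1}$, each step must then be
$\hbar^2q^2/(2m^*m_e)\simeq1.5$~meV in both channels. The average has to
include the high-energy bulk modes.

The discontinuity is not confined to a particular mode. For $\ell\geq1$,
let $M_\ell^+$ be the sum of $\omega_nI_n$ over the lines with
$\ell_n=\pm\ell$, and let $M_\ell^-$ be the sum of $\pm\omega_n^2I_n$ over
the same lines. We insert
$J_0(Kr)=\sum_mJ_m^2(qr)e^{im\alpha}$ and its $\alpha$ derivative in
Eqs.~(\ref{s1}) and (\ref{s2}), and obtain
\begin{align}
M_\ell^+&=\frac{q^2}2\int\rho\,(J_{\ell-1}^2+J_{\ell+1}^2)\,d{\bf r}\,,
\label{Mp}\\
M_\ell^-&=q^2\int\frac jr\,[(\ell-1)J_{\ell-1}^2+(\ell+1)J_{\ell+1}^2]
\,d{\bf r}-\frac{\omega_cq^2}2\int\rho\,(J_{\ell-1}^2-J_{\ell+1}^2)
\,d{\bf r}\,,\label{Mm}
\end{align}
where the Bessel functions have argument $qr$. For $B=0$ and $q\to0$, these
give $M_2^-/M_2^+=2\Lambda/\int r^2\rho\,d{\bf r}$, which is the result of
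Ref.~\onlinecite{Zam98}.

In the power series of $J_m^2(z)$, the coefficient of $z^{2k}$ is nonzero
for all $k\geq m$ and has the sign $(-1)^{k-m}$. The orders $\ell-1$ and
$\ell+1$ therefore do not cancel in Eq.~(\ref{Mp}), nor in the first term
of Eq.~(\ref{Mm}). Hence $M_\ell^+(q)$ gives all high even moments of
$\rho$, and so $\rho$ itself. Then $M_\ell^-(q)$ gives $j$ in the same way.
One multipole pair in one channel thus determines the persistent current
$\int j\,dr$ and, through Eq.~(\ref{lam}), the value of $L$. Since
$M_\ell^\pm$ are entire functions of $q$, we conclude that {\em at every
change of $L$, the strength of each multipole pair $\pm\ell$ is
discontinuous in both channels, except at most for isolated values of
$q$.}

In a ring-wire the radial excitations are frozen, and the commutators must
be evaluated with Eq.~(\ref{wire}). They give
$M_\ell^+=N\ell^2J_\ell^2(qR)/R^2$ and
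$M_\ell^-=2\ell^3\Lambda J_\ell^2(qR)/R^4$, so that
\begin{equation}
\frac{M_\ell^-}{M_\ell^+}=\frac{2\ell}{R^2}\Big(\frac LN-\phi\Big)\,.
\label{saw}
\end{equation}
The two signs of $\ell$ carry equal total intensity, because
$[F'^\dagger,F]=0$. If each is dominated by one line, the left-hand side of
Eq.~(\ref{saw}) is therefore the splitting $\omega_+-\omega_-$. For $N=2$
and $\ell=1$ this is the relation of He and Bao.\cite{He07} In the form of
Eq.~(\ref{saw}) it is exact for all $N$, $\ell$ and $w$. By
Eq.~(\ref{frac}), this sawtooth has at least two jumps per flux quantum
whenever the electrons interact.

So far we have supposed that the multipolarities have been assigned. This
is not needed to detect a transition. {\em For $\omega_c,\omega_Z\neq0$,
the inelastic charge spectrum of Eq.~(\ref{ham}) is discontinuous at every
change of $L$ or $S$, except at most for isolated values of $q$.} To show
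this we use the moments $m_k=\sum_{n\neq0}\omega_n^kI_n^c$. The zeroth one
is
\begin{equation}
m_0=N+2\sum_{i<j}\langle J_0(qr_{ij})\rangle
-\Big[\int\rho\,J_0(qr)\,d{\bf r}\Big]^2\,.
\label{m0}
\end{equation}
The third is the usual double commutator,\cite{Puf65}
$m_3=\langle[{\cal J}^\dagger,[H,{\cal J}]]\rangle/2$. We take ${\bf q}$
along $x$ and drop the terms that vanish by circular symmetry. Each
electron then contributes
$3q^4\pi_x^2+q^6/4+q^2(\omega_c^2+\partial_x^2V)$ to the double commutator.
Each pair contributes $2q^2(1-\cos qx_{ij})\,\partial_x^2(1/r_{ij})$, which
is integrable at $r_{ij}=0$. Averaging over directions, we find
\begin{align}
m_3={}&\frac{q^2}2\Big(N\omega_c^2+\frac12\int\rho\,\nabla^2V\,d{\bf r}\Big)
+\frac32\,Tq^4+\frac N8\,q^6\nonumber\\
&+\sum_{k\geq1}(-1)^{k+1}\,\frac{4k+1}{2k+2}\,
\frac{q^{2k+2}}{4^k(k!)^2}\sum_{i<j}\langle r_{ij}^{2k-3}\rangle\,.
\label{m3}
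\end{align}

The coefficients of $q^6,q^8,\ldots$ give all positive odd moments of the
distance between electrons. These determine the distribution of that
distance, and hence $W$. The coefficient of $q^4$, which is $3T/2+5W/16$,
then gives $T$. Next, Eq.~(\ref{m0}) gives the square of the Fourier
transform of $\rho$. The transform is analytic and equals $N$ at $q=0$, so
$\rho$ is determined. Finally, Eqs.~(\ref{vir}) and (\ref{lam}) give
$\Lambda$ and $L$.

Two states that cross and have the same $m_0(q)$ and $m_3(q)$ must thus
have the same $L$. They also have the same kinetic, confinement and Coulomb
energies, so equality of their total energies forces them to have the same
$S$. At a transition, at least one of the entire functions $m_0$ and $m_3$
must therefore change, which proves the statement. The field is essential
here, since at $B=0$ time-reversed states with angular momenta $\pm L$ have
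identical charge spectra.

We now turn to the test of the spin. The coupling of the two channels can
be measured by the overlap of their spectra,
\begin{equation}
\Gamma(q)=\frac2{Nq^2}\sum_n\omega_n\sqrt{I_n^cI_n^s}\,,
\end{equation}
where the sum runs over states of definite spin. {\em For every $q>0$,}
\begin{equation}
\Gamma=0\quad{\rm if}\ S=0\,,\qquad\qquad
\Gamma\geq\frac{2S}N\quad{\rm if}\ S>0\,.
\label{coup}
\end{equation}
Indeed, from a singlet the spin scalar $F_c$ reaches only singlets, and
$F_s$ reaches only triplets. For general $S$, the derivation of
Eq.~(\ref{s1}) with one operator from each channel gives
\begin{equation}
\sum_n\omega_n\,{\rm Re}(A_n^{c*}A_n^s)\cos\ell_n\alpha
=\frac{q^2}2\cos\alpha\int\rho_s\,J_0(Kr)\,d{\bf r}\,.
\label{mix}
\end{equation}
At $\alpha=0$ the right-hand side is $q^2S$, and Eq.~(\ref{coup}) follows.

The constant in Eq.~(\ref{coup}) cannot be improved. For $R_0=0$ and
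$q\to0$, only the center-of-mass modes retain charge oscillator
strength.\cite{Mak90} Their amplitudes satisfy $A^s_n=(2S/N)A_n^c$, so that
$\Gamma\to2S/N$. Projecting Eq.~(\ref{mix}) gives Eq.~(\ref{Mp}) with
$\rho_s$ in place of $\rho$. Hence, when $S>0$, every multipole pair
contains a line common to both channels, except at most for isolated values
of $q$.

For a triplet the guaranteed overlap decreases as $1/N$, in line with the
remark in Ref.~\onlinecite{Emp01} that a large coupling requires a large
polarization. There is, however, a signature that does not decrease. Let
$p$ be the fraction of the oscillator strength of $F_s$ carried by final
states of spin $S'=S$; the rest has $S'=S+1$. We assume that the gs
multiplet remains the lowest when $\omega_Z$ is set to zero.

The spin-flip operators, obtained by replacing $\sigma^z$ with
$(\sigma^x\pm i\sigma^y)/\sqrt2$ in $F_s$, produce satellites at
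$\omega_n\mp\omega_Z$. By the Wigner-Eckart theorem, the lower and upper
satellites have the following intensities relative to the central line:
$S+1$ and $1/(2S+1)$ if $S'=S+1$, and $0$ and $1/S$ if $S'=S$. Weighted
with excitation energies from which the Zeeman shifts have been removed,
the two spin-flip strengths add up to $Nq^2$. This follows from the $f$-sum
rules for $\sigma^x$ and $\sigma^y$. Omitting the non-negative contribution
of $S'=S-1$, we obtain for $S\geq1$
\begin{equation}
2\geq(1-p)\Big(S+1+\frac1{2S+1}\Big)+\frac pS\,,
\qquad{\rm that\ is,}\qquad p\geq\Big(\frac S{S+1}\Big)^2\,.
\end{equation}
In a triplet phase, at least one quarter of the spin oscillator strength
therefore belongs to lines with no lower satellite, whatever $N$ is. In a
singlet phase, every SDE has two satellites of equal intensity. This test
requires a resolution sufficient to separate the individual multiplets and
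their Zeeman components.

\section{Summary}

We have shown that the Raman discontinuities and the charge-spin coupling
found in Ref.~\onlinecite{Emp01} for a ten-electron ring are exact
properties of circular rings of any electron number and width. The
discontinuities obey a quantized sum rule, which measures the gs angular
momentum in either channel and at any wave-vector. They are present in
every multipole from the dipole on, and at $B\neq0$ no transition leaves
the unassigned charge spectrum unchanged.

The two channels are coupled if and only if the gs spin is nonzero, with an
overlap of at least $2S/N$. The Zeeman satellites of the spin density modes
provide a further signature whose weight is bounded below independently of
$N$. These results assume off-resonance scattering, circular symmetry and
negligible spin-orbit coupling.

For ring-wires, any nonconstant bounded interaction produces at least two
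transitions per flux quantum. With a screened Coulomb interaction of any
strength, no state occupies more than a fraction $1-c$ of the period,
however large the ring. We have not estimated $c$ numerically. Whether the
additional Coulomb phases of even-$N$ rings include a triplet at every
coupling remains to be proved, and Eq.~(\ref{coup}) offers a way to decide
it for a given ring.

\begin{thebibliography}{99}

\bibitem{Lor00} A. Lorke et al., Phys. Rev. Lett. {\bf 84}, 2223 (2000).

\bibitem{Fuh01} A. Fuhrer et al., Nature {\bf 413}, 822 (2001).

\bibitem{Kle07} N. A. J. M. Kleemans et al., Phys. Rev. Lett. {\bf 99},
146808 (2007).

\bibitem{Key03} U. F. Keyser et al., Phys. Rev. Lett. {\bf 90}, 196601
(2003).

\bibitem{Sch98} C. Sch\"uller et al., Phys. Rev. Lett. {\bf 80}, 2673
(1998).

\bibitem{Kus91} F. V. Kusmartsev, J. Phys.: Condens. Matter {\bf 3}, 3199
(1991); N. Yu and M. Fowler, Phys. Rev. B {\bf 45}, 11795 (1992).

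\bibitem{Nie96} K. Niemel\"a, P. Pietil\"ainen, P. Hyv\"onen, and
T. Chakraborty, Europhys. Lett. {\bf 36}, 533 (1996).

\bibitem{Mos00} M. Moskalets, Physica B {\bf 291}, 350 (2000).

\bibitem{Emp03} A. Emperador, F. Pederiva, and E. Lipparini, Phys. Rev. B
{\bf 68}, 115312 (2003).

\bibitem{Vie04} S. Viefers, P. Koskinen, P. Singha Deo, and M. Manninen,
Physica E {\bf 21}, 1 (2004).

\bibitem{Nak04} F. Nakano, J. Phys. A {\bf 33}, 5429 (2000);
arXiv:math-ph/0402044.

\bibitem{Vig95} G. Vignale, Phys. Rev. B {\bf 51}, 2612 (1995); {\bf 53},
10409(E) (1996).

\bibitem{Emp01} A. Emperador, M. Pi, M. Barranco, and E. Lipparini,
arXiv:cond-mat/0106538.

\bibitem{Bao05} C. G. Bao, G. M. Huang, and Y. M. Liu, Phys. Rev. B
{\bf 72}, 195310 (2005).

\bibitem{He07} Y. Z. He and C. G. Bao, arXiv:0704.0070.

\bibitem{Lip89} E. Lipparini and S. Stringari, Phys. Rep. {\bf 175}, 103
(1989).

\bibitem{Leg70} A. J. Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).

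\bibitem{And76} A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP {\bf 42},
164 (1976); L. Parisi, G. E. Astrakharchik, and S. Giorgini,
arXiv:1801.03446.

\bibitem{Lip97} E. Lipparini, N. Barber\'an, M. Barranco, M. Pi, and
Ll. Serra, Phys. Rev. B {\bf 56}, 12375 (1997).

\bibitem{Zam98} F. Zambelli and S. Stringari, Phys. Rev. Lett. {\bf 81},
1754 (1998).

\bibitem{Ser99} Ll. Serra, M. Barranco, A. Emperador, M. Pi, and
E. Lipparini, Phys. Rev. B {\bf 59}, 15290 (1999).

\bibitem{Bar00} M. Barranco, L. Colletti, E. Lipparini, A. Emperador,
M. Pi, and Ll. Serra, Phys. Rev. B {\bf 61}, 8289 (2000).

\bibitem{Dys67} F. J. Dyson and A. Lenard, J. Math. Phys. {\bf 8}, 423
(1967).

\bibitem{Gir60} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).

\bibitem{Blu70} F. A. Blum, Phys. Rev. B {\bf 1}, 1125 (1970).

\bibitem{Puf65} R. D. Puff, Phys. Rev. {\bf 137}, A406 (1965).

\bibitem{Mak90} P. A. Maksym and T. Chakraborty, Phys. Rev. Lett.
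{\bf 65}, 108 (1990).

\end{thebibliography}
\end{document}
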